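\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\ch{\mathcal{H}}
\def\IF{\textsc{Insert\-Front}}
\def\IRR{\textsc{Insert\-Rear}}
\def\DF{\textsc{Delete\-Front}}
\def\DRR{\textsc{Delete\-Rear}}
\def\HTR{\textsc{Hull\-Tree\-Retrieval}}
\def\HR{\textsc{Hull\-Report}}
\def\SQ{\textsc{Standard\-Query}}
\def\PUSH{\textsc{Push}}
\def\POP{\textsc{Pop}}
\def\EXT{\textsc{Extend}}

\title{Dynamic Convex Hulls for Simple Paths: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of maintaining the convex hull of a planar simple path whose vertices are inserted and deleted at its two ends. Brewer, Brodal, and Wang [SoCG 2024] gave a linear-space structure with $O(1)$ time updates, $O(\log n)$ time standard queries, and $O(h+\log n)$ time hull reporting, all in the worst case, where the path has $n$ vertices and its hull has $h$. We give a short proof of their theorem. It rests on one lemma: the hulls of two consecutive subpaths can be merged in $O(k+\log n)$ time, where $k$ is the number of vertices that the second subpath contributes to the result. With $k=O(\log n)$, the lemma appends a block of $\log n$ vertices at constant cost per vertex. With $k\le h$, it reports the hull. The original proof uses recursive slowdown, a hierarchy of hull trees, and a long case analysis for reporting, none of which is needed here.
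\end{abstract}

\section{Introduction}
\label{sec:intro}

The convex hull of a simple path can be computed in linear time, for instance by Melkman's algorithm~\cite{Melkman}. Simplicity also helps in the dynamic setting. For an arbitrary set of $n$ points, Overmars and van Leeuwen~\cite{OvL} support insertions and deletions in $O(\log^2 n)$ time. Brodal and Jacob~\cite{BJ} reduce this to amortized $O(\log n)$ time, which cannot be improved if extreme point queries are to take logarithmic time. Faster updates become possible when the points form a simple path that changes only at its ends, like a deque.

Friedman, Hershberger, and Snoeyink~\cite{FHS} handled such a path with $O(\log n)$ time queries, amortized $O(\log n)$ time insertions, and amortized $O(1)$ time deletions. Amortized constant update time was obtained for queue-like updates by Bus and Buzer~\cite{BB}, who support hull reporting, and by Wang~\cite{Wang23}, who also supports queries but requires the path to be monotone. Brewer, Brodal, and Wang~\cite{BBW} then settled the problem. They achieve worst-case constant time for all four updates, $O(\log n)$ time for queries, and $O(h+\log n)$ time for reporting a hull of size $h$, and they prove matching lower bounds. To our knowledge, theirs is the only proof of these upper bounds so far.

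Much of that proof works around one obstacle. The hulls of two consecutive subpaths may overlap, and the merging algorithm it uses, a nested binary search due to Guibas, Hershberger, and Snoeyink~\cite{GHS}, takes $O(\log^2 n)$ time. To pay for a merge, one must first collect about $\log^2 n$ insertions. A query cannot afford to read that many vertices, so they need a dynamic hull structure of their own, which is a hierarchy of trees scheduled by recursive slowdown~\cite{KT}. Reporting cannot afford such a merge either, and gets a separate algorithm.

\subsection{Our results}

We reprove the theorem of~\cite{BBW} on simple paths, with the same bounds and under the same assumptions (Theorem~\ref{thm:main}). The new ingredient is a merging algorithm that takes $O(k+\log n)$ time when one of the two subpaths contributes $k$ vertices to the merged hull (Lemma~\ref{lem:merge}). It is still a nested search, but the inner search is a \emph{linear} scan from both ends of a list. Each scan is paid for by list entries that are discarded right after it, so the costs of the two searches add rather than multiply.

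A block of $\log n$ vertices can now be appended in $O(\log n)$ time. Only $O(\log n)$ insertions are therefore ever waiting, and a query simply reads them all. The same lemma gives the reporting bound at once. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\caption{How the two proofs obtain the same bounds.}
\label{tab:compare}
\smallskip
\begin{tabular}{lll}
 & Brewer, Brodal, and Wang~\cite{BBW} & This paper\\
\hline
Cost of a merge & $O(\log^2 n)$ & $O(k+\log n)$\\
Waiting vertices & $O(\log^2 n)$, in a hierarchy of trees & $O(\log n)$, in a list\\
Scheduling in a stack & recursive slowdown & one background job\\
Hulls seen by a query & four & two\\
Reporting & maintained tangents and six cases & merge the two hulls\\
\hline
\end{tabular}
\end{table}

The two-sided monotone path theorem of~\cite{BBW} follows as a corollary. We do not revisit the remaining results of that paper: the $O(\log h)$ query bound for one-sided monotone paths, the lower bounds, and the remark that a single tree for the hull of a simple path can be retrieved in $O(\log n\log\log n)$ time.

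\subsection{Other related work}

Several parts of our proof come from earlier work. Splitting the deque into two stacks goes back to~\cite{FHS}. Deleting by rollback and moving the split by global rebuilding~\cite{Overmars} are as in~\cite{BBW}. We also take from~\cite{BBW} the treatment of bridge queries and the idea of walking along a hull in strides of $\log n$ vertices. Lemma~\ref{lem:two} is an observation of Chazelle and Guibas~\cite{CG}, and Lemma~\ref{lem:helper} is a form of the helper point lemma of~\cite{GHS}. We prove all of these below.

For a static path whose vertices have been sorted by $x$-coordinate, compact interval trees merge consecutive hulls in $O(\log n)$ time~\cite{GHS}. In that setting Wang~\cite{Wang20} stores the hull of every $(\log n)$-th prefix and recomputes the leftover vertices at query time. Our stacks have the same layout, but constant time updates leave no time for sorting. Kirkpatrick and Snoeyink~\cite{KS} find common tangents of overlapping polygons in logarithmic time multiplied by the logarithm of the size of the intersection or of the joint hull, whichever is smaller. An additive bound like ours appears in the work of Gao et al.~\cite{Gao}, who find the maximum of $m$ numbers from a universe $U$ with $O(m+\log|U|)$ unary tests. Running two scans in lockstep and charging the shorter one is a familiar device; see, e.g., Even and Shiloach~\cite{ES}.

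\paragraph{Notation.}
We write $\ch(A)$ for the convex hull of a path $A$ and $|A|$ for the number of vertices of $A$. Two subpaths are \emph{consecutive} if they are disjoint and an edge of the path joins them. Logarithms are binary, and all time bounds are worst case. As in~\cite{BBW}, the path is simple at all times and has no three collinear vertices.

We use the operations of~\cite{BBW}. \IF, \DF, \IRR, and \DRR\ add or remove a vertex at the named end. \HR\ lists the hull vertices in cyclic order. \SQ\ covers \emph{bridge} queries (find the hull edges met by a line), \emph{containment} queries (decide whether a point is in the hull), and \emph{decomposable} queries. The last are queries, such as extreme point and tangent queries, that binary search answers on one convex polygon and whose answer for a union follows in constant time from the answers for its parts.

\paragraph{Outline.}
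Section~\ref{sec:path} proves the theorem for simple paths, and Section~\ref{sec:monotone} derives the monotone case.

\section{The simple path problem}
\label{sec:path}

The goal of this section is the following theorem of~\cite{BBW}.

\begin{theorem}
\label{thm:main}
A simple path $\pi$ in the plane, initially empty, can be maintained in $O(n)$ space with the following worst-case bounds, where $n$ and $h$ are the current numbers of vertices of $\pi$ and of $\ch(\pi)$.
\begin{enumerate}
\item \IF, \DF, \IRR, and \DRR: $O(1)$ time.
\item \SQ: $O(\log n)$ time.
\item \HR: $O(h+\log n)$ time.
\end{enumerate}
\end{theorem}

\paragraph{Remark.}
Besides the Jordan curve theorem and binary search on a convex polygon, we use three classical results.
\begin{description}
\item[(F1)] The hull of a simple path with $m$ vertices can be computed, in cyclic order, in $O(m)$ time~\cite{Melkman}.
\item[(F2)] An AVL tree can be built from a list in linear time, and AVL trees of total size $n$ can be split and joined in $O(\log n)$ time~\cite[Section~6.2.3]{Knuth}. Copying the nodes that would change leaves the input trees intact, within the same bound~\cite{DSST}.
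\item[(F3)] Let two upper convex chains of total size $n$ be separated by a given vertical line and stored in balanced trees, each node giving a vertex and its neighbors. Their upper common tangent can be found in $O(\log n)$ time~\cite{OvL}.
\end{description}

\subsection{Basic lemmas}
\label{sec:basic}

\paragraph{Hull trees.}
Let $A$ be a subpath with $|A|\ge3$. A \emph{hull tree} of $A$ is an AVL tree on the vertices of $\ch(A)$ in counterclockwise order, starting anywhere. Each node stores its vertex and the coordinates of the two neighboring hull vertices. It also stores the vertices of its subtree that come first and last along the path. For this purpose, vertices carry integer labels that are monotone along the path. A finished hull tree is never modified.

The \emph{key} of a node is the outer normal of the hull edge that leaves its vertex counterclockwise. We call these directions the keys of $A$. They go once around the circle of directions in tree order, so the tree can be searched by direction, with angles measured from the first key. The extreme vertex of $A$ changes exactly at the keys. Hence, by (F2), in $O(\log|A|)$ time we can find an extreme vertex for a given direction, or extract a tree on the nodes whose keys lie in a given arc. Listing $t$ successive nodes takes $O(t+\log|A|)$ time.

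\paragraph{Winning a direction.}
Let $A$ and $B$ be consecutive subpaths with at least three vertices in total. We say that $A$ \emph{wins} a direction $\theta$ if
\[
\max_{a\in A}\,\langle a,\theta\rangle>\max_{b\in B}\,\langle b,\theta\rangle ,
\]
that $B$ wins it if the reverse inequality holds, and that $\theta$ is a \emph{tie} otherwise. Given an extreme vertex of each subpath for $\theta$, the winner is found in $O(1)$ time. The ties are the outer normals of the \emph{common tangents}, that is, of the edges of $\ch(A\cup B)$ with one endpoint in each subpath. No key of $A$ or $B$ is a tie, since that would put three vertices on a line.

\begin{lemma}
\label{lem:two}
No four vertices of $\ch(A\cup B)$, taken in cyclic order, belong alternately to $A$ and $B$. Consequently, either one subpath wins every direction, or there are exactly two ties, and they separate an arc won by $A$ from an arc won by $B$.
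\end{lemma}
\begin{proof}
Suppose $a,b,a',b'$ alternate. The part of $A$ from $a$ to $a'$ and the part of $B$ from $b$ to $b'$ are disjoint curves in a convex polygon that join alternating pairs of boundary points. The Jordan curve theorem forbids this.

So the hull vertices from $A$ are contiguous. If both subpaths have hull vertices, there are exactly two common tangents. As a direction turns, its extreme vertex passes from one subpath to the other exactly at their normals.
\end{proof}

\begin{lemma}
\label{lem:helper}
Suppose $|A|\ge3$. Let $v$ be the vertex of $\ch(A)$ that is closest to $B$ along the path, and let $u$ and $w$ be its neighbors on $\ch(A)$. If $B$ wins some direction, then $B$ wins the outer normal of $uv$ or of $vw$.
\end{lemma}
\begin{proof}
Otherwise $A$ wins both normals, so $uv$ and $vw$ are edges of $\ch(A\cup B)$. This hull also has a vertex $b\in B$, and $u,v,w,b$ appear in cyclic order. Orient the path from $A$ to $B$ and cut it just before $v$. Then $u$ and $w$ lie in the first part, and $v$ and $b$ lie in the second. This contradicts Lemma~\ref{lem:two} for these two parts.
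\end{proof}

The next lemma is the core of the proof.

\begin{lemma}
\label{lem:merge}
Let $A$ and $B$ be consecutive subpaths, each with at least three vertices, and let $n=|A|+|B|$. From hull trees of $A$ and $B$, we can compute a hull tree of $A\cup B$ in $O(k+\log n)$ time, where $k$ is the number of vertices of $\ch(A\cup B)$ that belong to $B$. The input trees are unchanged.
\end{lemma}
\begin{proof}
The root of the tree of $A$ gives the vertex $v$ of Lemma~\ref{lem:helper}. Testing its two normals takes $O(\log n)$ time. This either yields a direction $\beta$ won by $B$ or shows that $B$ wins no direction, in which case we return the tree of $A$. Symmetrically, we find a direction $\alpha$ won by $A$ or return the tree of $B$.

By Lemma~\ref{lem:two}, each of the two open arcs between $\alpha$ and $\beta$ contains exactly one tie. Let $I$ be one of these arcs. To \emph{probe} a key $\theta\in I$ is to find its winner and to replace by $\theta$ the endpoint of $I$ that has the same winner. Thus each subpath always wins one endpoint of $I$, and the tie stays in $I$. We shrink $I$ in three stages until it contains no key. Let $L=\lceil\log n\rceil$.

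\medskip\noindent\emph{Stage 1: leave at most $L$ keys of $B$.}
While $I$ contains more than $L$ keys of $B$, probe the $L$-th of them, counting from the endpoint won by $B$. A round takes $O(L)$ time using the two trees. If $A$ wins the probe, the stage ends. If $B$ wins it, then $B$ wins all $L$ counted keys, and they leave $I$. Each of them is then the normal of an edge of $\ch(A\cup B)$ with both endpoints in $B$, and there are at most $k$ such edges. So there are at most $k/L+1$ rounds, which take $O(k+L)$ time.

\medskip\noindent\emph{Stage 2: remove the keys of $A$.}
Let $W$ be the chain of $\ch(B)$ formed by the vertices that are extreme in $B$ for some direction in $I$. Its edges correspond to the at most $L$ keys of $B$ in $I$. Copy $W$ into a doubly linked list, which we trim whenever $I$ shrinks.

Extract the tree of the keys of $A$ in $I$ and walk down from its root. At a node with key $\theta$, probe $\theta$ if it is still in $I$. Now $I$ lies entirely on one side of $\theta$, and we move to the child on that side. The keys of $A$ in $I$ always lie in the current subtree, so none is left when we fall off the tree after $O(\log n)$ nodes.

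For a probe at $\theta$, the node itself gives an extreme vertex of $A$. To find an extreme vertex of $B$, scan $W$ \emph{from both ends in lockstep} until one of the scans reaches $\theta$ (Figure~\ref{fig:scan}). If $W$ has $i$ keys on one side of $\theta$ and $j$ on the other, this takes $O(1+\min\{i,j\})$ time. Whichever subpath wins, the probe removes one of the two sides from $W$, and hence at least $\min\{i,j\}$ keys. These minima therefore sum to at most $L$, and the whole stage takes $O(\log n)$ time.

\medskip\noindent\emph{Stage 3: remove the keys of $B$.}
One vertex $a$ is now extreme in $A$ throughout $I$, and we find it by a search. Probe keys of $W$ one after another, in $O(1)$ time each, until none is left. Then one vertex $b$ is extreme in $B$ throughout $I$. Since $I$ contains a tie, $ab$ is a common tangent.

\medskip
Treating the other arc in the same way gives the other common tangent. The boundary of $\ch(A\cup B)$ consists of the two tangents, the chain of $\ch(A)$ over the arc won by $A$, and the chain of $\ch(B)$ over the arc won by $B$. We extract the two chains, correct the stored neighbors of their at most four end vertices, and join them. By (F2), this takes $O(\log n)$ time.
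\end{proof}

\begin{figure}[t]
\centering\small
\begin{tikzpicture}
\draw (0,0) -- (9,0);
\foreach \x in {0.7,1.6,2.9,3.8,5,5.9,7,8.2} \draw[thick] (\x,-0.15) -- (\x,0.15);
\draw[fill=white] (0,0) circle (2pt) node[left=3pt] {won by $B$};
\draw[fill=white] (9,0) circle (2pt) node[right=3pt] {won by $A$};
\draw[dashed] (2.25,-0.25) -- (2.25,0.5) node[above] {$\theta$};
\draw[-latex] (0,-0.45) -- (2.9,-0.45);
\draw[-latex] (9,-0.45) -- (5.9,-0.45);
\node at (1.1,0.45) {$i$ keys};
\node at (5.6,0.45) {$j$ keys};
\end{tikzpicture}
\caption{A probe in Stage 2, with the arc $I$ drawn as a segment. The ticks are the keys of $B$, and $\theta$ is a key of $A$. The two scans stop after $O(1+\min\{i,j\})$ steps, and one side of $\theta$ is discarded.}
\label{fig:scan}
\end{figure}

\subsection{Stack path hull}
\label{sec:stack}

We first let the path change at one end only. \PUSH\ appends a vertex, \POP\ removes the last vertex, and \HTR\ returns a hull tree of the whole path.

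\begin{lemma}
\label{lem:stack}
A simple path $q_1,\dots,q_m$ can be maintained in $O(m+1)$ space with the following bounds.
\begin{enumerate}
\item \PUSH\ and \POP: $O(1)$ time.
\item \HTR, for $m\ge3$: $O(\log m)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
We keep the vertices in a linked list and divide them into blocks. Let $m_0=0$ and
\[
m_{j+1}=m_j+\lceil\log(m_j+8)\rceil .
\]
Block $j\ge1$ consists of $q_{m_{j-1}+1},\dots,q_{m_j}$. Block lengths are at least three and never decrease. We keep $\lceil\log(m+8)\rceil$ up to date along with $m$, so block boundaries are recognized in $O(1)$ time. Let $T_j$ denote a hull tree of $q_1,\dots,q_{m_j}$.

For $i\ge m_{j+1}$, the procedure $\EXT(j,i)$ computes a hull tree of $q_1,\dots,q_i$. It builds a hull tree of $B=q_{m_j+1},\dots,q_i$ by (F1) and (F2), and, if $j\ge1$, merges it with $T_j$ by Lemma~\ref{lem:merge}. Since $k\le|B|$, this takes $O(i-m_j+\log i)$ time.

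\medskip\noindent\PUSH.
While block $j+1$ is being pushed, for $j\ge1$, we compute $T_j=\EXT(j-1,m_j)$ in the background. This job takes $O(\log(m_j+8))$ steps, which is linear in the length of block $j+1$. We run a sufficiently large constant number of its steps in each push. So $T_j$ is finished when block $j+1$ is complete, in time for the next job.

\medskip\noindent\POP.
Each push logs the $O(1)$ memory words that it changes, including the state of the background job. A pop restores these words and frees the cells that the push allocated. The structure is thus always in the state obtained by pushing $q_1,\dots,q_m$ onto an empty stack. In particular, it has size $O(m+1)$.

\medskip\noindent\HTR.
Let $j+1$ be the last complete block, which exists because $m\ge3=m_1$. Either $j=0$ or $T_j$ is finished, and we keep a pointer to it. The vertices after $q_{m_j}$ lie in two blocks, so $m-m_j=O(\log m)$. We return $\EXT(j,m)$, which takes $O(\log m)$ time. This does not alter the structure, and the new nodes are freed once the caller is done with them.
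\end{proof}

\subsection{Structure of the deque path hull}
\label{sec:structure}

We store $\pi$ in a doubly linked list, with a pointer to a middle edge. This pointer moves by at most one position per update.

Cutting an edge of $\pi$ leaves a rear part and a front part. A \emph{pair} for this cut consists of two stacks from Lemma~\ref{lem:stack}, one for each part, that grow away from the cut. Vertices in a pair are labeled by their signed distance from the cut along $\pi$. Apart from paths of constant size, which are handled by brute force, we maintain the following invariant.
\begin{quote}
There is an \emph{active} pair whose stacks together hold all of $\pi$ and have at least three vertices each.
\end{quote}
Deletions may bring an end of $\pi$ close to the cut. We therefore always have a \emph{next} pair under construction and a \emph{retired} pair being dismantled.

\subsection{Insertions and deletions}
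\label{sec:updates}

Updates are grouped into phases. A phase that starts with $s\ge16$ vertices lasts for $t=\lfloor s/8\rfloor$ updates. Note that $t\ge2$ and $s\le8t+7$. At the start of the phase, we create an empty next pair whose cut is the middle edge. Each update then does the following in $O(1)$ time.
\begin{enumerate}
\item Apply the update to the list and, by one \PUSH\ or \POP, to the active pair. If it deletes a vertex held by the next pair, that vertex is on top of its stack; pop it there too.
\item Onto each stack of the next pair, push the next seven vertices of its part, or all the missing ones if there are fewer.
\item Pop twelve vertices from the retired pair, or all of them if there are fewer.
\end{enumerate}
At the end of the phase, the active pair retires and the next pair becomes active. Three checks show that this is correct.

\paragraph{The cut survives.}
The new cut is used in this phase and the following one, which together have at most $s/8+(9s/8)/8=17s/64$ updates. Each side of the cut therefore keeps at least $(s-1)/2-17s/64>3$ vertices.

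\paragraph{The next pair is ready in time.}
Each of its stacks initially misses at most $\lceil s/2\rceil\le4t+4\le6t$ vertices. Step~1 raises this number by at most one, and Step~2 lowers it by seven or to zero. After $t$ updates, nothing is missing.

\paragraph{The space is linear.}
The retired pair starts the phase with at most $s\le8t+7\le12t$ vertices, so it is empty at the end. Each of the other two pairs holds at most $n$ vertices, and $n\ge7s/8$ throughout the phase. The total space is $O(n)$.

\medskip
Initially, and whenever a phase would start with fewer than $16$ vertices, we keep only the list and answer queries by brute force. When $n$ reaches $16$, we build an active pair for the middle edge in $O(1)$ time and start a phase.

\subsection{Standard queries}
\label{sec:queries}

Let $R$ and $F$ be the rear and front parts held by the active pair. Lemma~\ref{lem:stack} gives hull trees of both in $O(\log n)$ time. A decomposable query is answered on each tree, and the two answers are combined.

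Consider a bridge query with a line $\ell$. Hull trees do not depend on the coordinate axes, so we may take $\ell$ to be vertical. Assume that no vertex lies on $\ell$; otherwise, run the query twice, counting such vertices once as left of $\ell$ and once as right. We find the upper edge of $\ch(\pi)$ that crosses $\ell$. The lower edge is found symmetrically.

Extract the upper chains of $\ch(R)$ and $\ch(F)$ and split them at $\ell$. This gives at most two nonempty pieces on each side. If one side has none, then $\ell$ misses $\ch(\pi)$. Otherwise, use (F3) to compute the upper common tangent of each left piece with each right piece.

Let $uv$ be the desired edge. Both $u$ and $v$ are extreme in their own parts for the outer normal of $uv$, so one lies in a left piece and the other in a right piece. No vertex of $\pi$ is above the line through $u$ and $v$. Hence $uv$ is the tangent of these two pieces, and it is the edge that crosses $\ell$ on the upper hull of the at most eight tangent endpoints. The query takes $O(\log n)$ time.

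For a containment query, we compare the point with the bridges on the vertical line through it.

\subsection{Reporting the convex hull}
\label{sec:report}

Retrieve the hull trees of $R$ and $F$, merge them by Lemma~\ref{lem:merge}, and traverse the result. Since $k\le h$, this takes $O(h+\log n)$ time. The proof of Theorem~\ref{thm:main} is complete.

\section{The monotone path problem}
\label{sec:monotone}

When the vertices are sorted from left to right, the same structure also returns a single tree for the hull. This recovers the two-sided monotone result of~\cite{BBW}.

\begin{corollary}
If $\pi$ is always $x$-monotone, the structure of Theorem~\ref{thm:main} also returns, in $O(\log n)$ time, a search tree of height $O(\log h)$ on the vertices of $\ch(\pi)$.
\end{corollary}
\begin{proof}
A vertical line through the cut edge separates $R$ from $F$. So (F3), applied to the upper and to the lower chains, finds both common tangents in $O(\log n)$ time. We assemble the tree as in the last paragraph of the proof of Lemma~\ref{lem:merge}. It is an AVL tree with $h$ nodes.
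\end{proof}

\end{document}
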